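\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\Bi}{\mathbf{i}}
\newcommand{\Bj}{\mathbf{j}}
\newcommand{\wt}{\widetilde}
\newcommand{\cenv}{\mathrm{C}^*_{\mathrm{env}}}
\newcommand{\scp}{A\times_\al^{\mathrm{nc}}\bZ_+^n}

\begin{document}

\title[The C*-envelope of a semicrossed product]{The C*-envelope of a
Nica-covariant semicrossed product: a short proof}
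\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Davidson, Fuller and Kakariadis which
identifies the C*-envelope of the Nica-covariant semicrossed product of a
C*-algebra by $\bZ_+^n$ with a full corner of an explicit crossed product by
$\bZ^n$. The algebra and its commuting endomorphisms are arbitrary.

The proof rests on one elementary lemma about the invariant ideals of the
system obtained by adding tails. The lemma shows both that this system is
injective and that the \v{S}ilov ideal vanishes. We also give a short proof of
the companion theorem for automorphic actions of the free semigroup.
\end{abstract}

\maketitle

\section{Introduction}

A semicrossed product records an irreversible dynamical system in a
nonselfadjoint operator algebra, much as a crossed product records a
reversible one in a C*-algebra. The C*-envelope connects the two
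constructions. When it is a full corner of a crossed product by a group,
questions about the original dynamics can be put to a system of automorphisms.

In this paper a \emph{C*-dynamical system} $(A,\al,\bZ_+^n)$ is a C*-algebra
$A$ with $n$ commuting $*$-endomorphisms. We assume neither that $A$ has a
unit, nor that the endomorphisms are injective or non-degenerate. The
Nica-covariant semicrossed product $\scp$ is universal for the relations
\[
 \pi(a)T_i=T_i\,\pi\al_i(a)\qquad(a\in A,\ 1\le i\le n),
\]
where the $T_i$ are doubly commuting contractions. If $T_i$ is unitary, then
$\pi$ kills $\ker\al_i$. So the system has to be enlarged before a crossed
product can be formed.

\subsection*{Semicrossed products and C*-envelopes}

The subject begins with Arveson \cite{Arv} and Peters \cite{Pet}. For one
endomorphism, Kakariadis \cite{Kak} found the C*-envelope by adding a tail to
the system, a device related to that of Muhly and Tomforde \cite{MT}.
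Davidson, Fuller and Kakariadis \cite{DFK} constructed tails in $n$ directions
and proved the theorem that concerns us here \cite[Theorem 4.3.7]{DFK}. Their
argument passes through regular dilations and their Nica-covariance, an
analysis of the cores of the Toeplitz algebra, and a gauge-invariant uniqueness
theorem for that algebra. The \v{S}ilov ideal is then eliminated by a
computation with products of defect projections. Non-unital systems are
handled by unitization.

A second proof, valid for all lattice-ordered abelian groups, is due to
Humeniuk \cite{Hum}. He takes from \cite{DFK} the fact that the Fock
representation is completely isometric, and shows that the \v{S}ilov ideal of a
larger C*-cover comes from an invariant ideal of an automorphic dilation. To
recover the explicit system of \cite{DFK}, he computes that ideal and then
identifies the quotient \cite[Sections 4 and 5]{Hum}. The C*-envelope is also
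known for tensor algebras of product systems, by Dor-On and Katsoulis \cite{DK}
and Sehnem \cite{Seh}. These more general results describe it as a Cuntz-type
algebra, which must still be compared with the crossed product.

\subsection*{Main results}

We prove \cite[Theorem 4.3.7]{DFK} in full, with the same crossed product
(Theorem \ref{T:main}). Only the textbook facts collected in Section
\ref{S:pre} are assumed.

The main saving comes from working with ideals of the algebra $B$ of tails.
This algebra is a direct sum, so its ideals can be examined one coordinate at a
time. In a few lines we find, in every non-zero invariant ideal, an element of
$A$ that has merely been shifted along the tails (Lemma \ref{L:key}). Applied
to the kernel of an endomorphism, this proves that the enlarged system is
injective. Applied to the ideal generated by the \v{S}ilov ideal, it proves
that the corner is the C*-envelope. The corner itself is obtained by truncating
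the direct sum, which needs no unit, and one compression formula gives the
complete isometry. Thus we use no regular dilations, no Toeplitz or Cuntz-type
algebra and no uniqueness theorem, and there is no quotient to identify.

Several ingredients are borrowed. The tails, the corner and the isometric pair
in it are those of \cite{DFK}, as is the idea of testing against common kernels
of the $\al_i$. The gauge argument for \v{S}ilov ideals is that of Katsoulis
and Kribs \cite{KK}, and the passage to invariant ideals of a dilation is in
\cite{Hum}. Bilich \cite{Bil} uses direct sums of quotients of $A$ in a related
way to classify gauge-invariant ideals. The compression formula is an instance
of Popescu's Poisson transform \cite{Pop}, which Skalski \cite{Ska} developed
for product systems; we prove the case that we need.

The other principal theorem of \cite{DFK} concerns automorphic actions of the
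free semigroup. Section \ref{S:free}, which is independent of Section
\ref{S:nc}, reduces it to the dilation of a single contraction.

\section{Preliminaries}\label{S:pre}

\subsection*{Operator algebras}

Ideals are closed and two-sided, and representations may be degenerate. A
\emph{C*-cover} of an operator algebra $\A$ is a C*-algebra generated by a
completely isometric copy of $\A$. A \emph{full corner} of a C*-algebra $D$ is
a subalgebra $pDp$, with $p$ a projection in the multiplier algebra $M(D)$,
that lies in no proper ideal of $D$. We use three standard facts.

\begin{itemize}
\item[(F1)] Every operator algebra $\A$, unital or not, has a
\emph{C*-envelope} $\cenv(\A)$: a C*-cover onto which each C*-cover maps by a
$*$-homomorphism fixing $\A$ (see \cite{Ham} and \cite[Section 4.3]{BLM}). The
kernel of this map is the \emph{\v{S}ilov ideal}. By the universal property,
completely isometric automorphisms of $\A$ extend to automorphisms of
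$\cenv(\A)$.

\item[(F2)] If $C_0\subseteq C$ are C*-algebras and $\rho$ is a
$*$-representation of $C_0$ on $H$, then $C$ has a $*$-representation $\sigma$
on some $K\supseteq H$ with $\sigma(c)\xi=\rho(c)\xi$ for $c\in C_0$ and
$\xi\in H$ \cite[Proposition 2.10.2]{Dix}.

\item[(F3)] If $C$ is the closure of a directed union of C*-subalgebras, then
a non-zero ideal of $C$ has non-zero intersection with one of them. (Otherwise
the quotient map is isometric on a dense subalgebra.)
\end{itemize}

\subsection*{Semicrossed products}

Put $P=\bZ_+^n$, with the coordinatewise order and minimum $s\wedge t$. We
write $\Bi$ for the $i$-th generator of $P$, and abbreviate $\al_\Bi$ to
$\al_i$, and so on.

\begin{definition}
A \emph{Nica-covariant pair} $(\pi,T)$ for $(A,\al,P)$ consists of a
$*$-representation $\pi\colon A\to\B(H)$ and a unital representation $T$ of $P$
by contractions on $H$ such that
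\[
 \pi(a)T_s=T_s\,\pi\al_s(a)\quad(a\in A,\ s\in P),\qquad
 T_s^*T_t=T_tT_s^*\quad(s\wedge t=0).
\]
The algebra $\scp$ is the completion of the finite sums $\sum_se_s\otimes a_s$,
with product $(e_s\otimes a)(e_t\otimes b)=e_{s+t}\otimes\al_t(a)b$, in the
matrix norms given by the supremum over the representations
$e_s\otimes a\mapsto T_s\pi(a)$ of all such pairs.
\end{definition}

The definition in \cite{DFK} also asks that $T$ be regular, which is automatic
for doubly commuting contractions \cite[Section I.9]{SF}.

\subsection*{Crossed products}

Let $(B,\be,P)$ be a system of injective endomorphisms. Its \emph{automorphic
extension} $(\wt B,\wt\be,\bZ^n)$ is the direct limit of copies of $B$ along
the maps $\be_s$. Thus $B\subseteq\wt B$, the automorphism $\wt\be_s$ extends
$\be_s$, and the algebras $\wt\be_{-r}(B)$ increase with $r\in P$ and have
dense union.

The crossed product $D=\wt B\rtimes_{\wt\be}\bZ^n$ is the closed span of the
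elements $U_gc$, for $g\in\bZ^n$ and $c\in\wt B$. Here $U$ is a unitary
representation of $\bZ^n$ in $M(D)$, indexed so that
$U_g^*cU_g=\wt\be_g(c)$, and $M(\wt B)\subseteq M(D)$. Since $g+r\in P$ for
large $r$, we have
\begin{equation}\label{eq:span}
 \wt B=\overline{\bigcup_{r\in P}U_rBU_r^*},\qquad
 D=\overline{\operatorname{span}}\{U_sbU_t^*: b\in B,\ s,t\in P\}.
\end{equation}
The \emph{gauge action} of $\bT^n$ is given by $\gamma_z(U_gc)=z^gU_gc$.
Averaging over it is a faithful conditional expectation of $D$ onto $\wt B$. A
$*$-representation $\sigma$ of $\wt B$ on $K$ induces the \emph{regular
representation} $\Lambda$ of $D$ on $K\otimes\ell^2(\bZ^n)$, where
\[
 \Lambda(U_gc)(\xi\otimes\delta_h)=\sigma\wt\be_h(c)\xi\otimes\delta_{g+h}.
\]

\section{The Nica-covariant semicrossed product by $\bZ_+^n$}\label{S:nc}

Fix a C*-dynamical system $(A,\al,P)$. We first describe the dilation of
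\cite{DFK} and prove the lemma on its invariant ideals. Then we exhibit the
corner, show that it is a C*-cover, and apply the lemma to its \v{S}ilov ideal.

\subsection*{The injective dilation}

For $x\in P$ define ideals of $A$ by
\[
 N_x=\bigcap_{i:\,x_i>0}\ker\al_i,\qquad
 I_x=\{a\in A:\al_y(a)N_x=0\text{ for all $y\in P$ with }y\wedge x=0\}.
\]
In particular $N_0=A$ and $I_0=0$. We have
\begin{equation}\label{eq:N}
 I_x\cap N_x=0\qquad\text{and}\qquad\al_i(N_x)\subseteq N_x,
\end{equation}
the first by taking $y=0$, and the second because the $\al_i$ commute.
Replacing $x$ by $x+\Bi$ can only shrink $N_x$ and the set of admissible $y$,
so $I_x\subseteq I_{x+\Bi}$. If $x_i=0$, then $y+\Bi$ is admissible whenever
$y$ is, so $\al_i(I_x)\subseteq I_x$.

Form the $c_0$-direct sum
\[
 B=\bigoplus_{x\in P}A/I_x .
\]
Write $[a]_x$ for the class of $a$ in the $x$-th summand, and identify
$a\in A$ with $[a]_0$. For $b\in B$, define the $x$-th coordinate of $\be_i(b)$
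as follows. If $x_i>0$, it is the image of $b_{x-\Bi}$ under the quotient map
$A/I_{x-\Bi}\to A/I_x$. If $x_i=0$, it is the image of $b_x$ under the
endomorphism of $A/I_x$ induced by $\al_i$. Then $\be_i$ is a $*$-endomorphism
of $B$, and
\begin{equation}\label{eq:beta}
 \be_i[a]_x=[a]_{x+\Bi}+\ep_i(x)[\al_i(a)]_x,
\end{equation}
where $\ep_i(x)=1$ if $x_i=0$ and $\ep_i(x)=0$ otherwise. For $i\ne j$ the
expression
\[
 \be_j\be_i[a]_x=[a]_{x+\Bi+\Bj}+\ep_j(x)[\al_j(a)]_{x+\Bi}
 +\ep_i(x)[\al_i(a)]_{x+\Bj}+\ep_i(x)\ep_j(x)[\al_j\al_i(a)]_x
\]
is symmetric in $i$ and $j$. Hence $(B,\be,P)$ is a C*-dynamical system. It is
the system of \cite[Section 4.3]{DFK}.

\begin{example}
For $n=1$ we have $I_x=(\ker\al)^\perp$ for all $x\ge1$, and
\[
 \be(a,b_1,b_2,\dots)=(\al(a),\,a+I_1,\,b_1,\,b_2,\dots).
\]
An element of $\ker\al$ is simply shifted down the tail. The next lemma says
that, for every $n$, elements of this kind detect all invariant ideals.
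\end{example}

\begin{lemma}\label{L:key}
Let $L$ be a non-zero ideal of $B$ with $\be_i(L)\subseteq L$ for all $i$. Then
there are $x\in P$ and $0\ne d\in N_x$ such that $\be_x(d)=[d]_x\in L$.
\end{lemma}

\begin{proof}
An ideal of a direct sum contains the coordinates of each of its elements. So
$L$ contains some $[a]_x\ne0$. Since $a\notin I_x$, there are $y\in P$ with
$y\wedge x=0$ and $c\in N_x$ such that $d=\al_y(a)c$ is a non-zero element of
$N_x$.

When $x_i=0$, the $x$-th coordinate of $\be_i[a]_x$ is $[\al_i(a)]_x$, which
therefore lies in $L$. Repeating this gives $[\al_y(a)]_x\in L$, and
multiplying by $[c]_x$ gives $[d]_x\in L$. When $x_i>0$ we have $\al_i(d)=0$,
so $\be_i[d]_w=[d]_{w+\Bi}$ for every $w\in P$. Hence $\be_x(d)=[d]_x$.
\end{proof}

\begin{proposition}\label{P:inj}
Each $\be_i$ is injective.
\end{proposition}

\begin{proof}
Otherwise Lemma \ref{L:key} applies to $\ker\be_i$, and gives $0\ne d\in N_x$
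with $\be_i[d]_x=0$. Both terms in \eqref{eq:beta} then vanish, and in
particular $d\in I_{x+\Bi}$. Moreover $\al_i(d)=0$. This holds by the
definition of $N_x$ if $x_i>0$, and because $\al_i(d)\in I_x\cap N_x$ if
$x_i=0$. Thus $d\in I_{x+\Bi}\cap N_{x+\Bi}$, contrary to \eqref{eq:N}.
\end{proof}

We may therefore form the automorphic extension of $(B,\be,P)$, and state the
theorem.

\begin{theorem}[Davidson, Fuller, Kakariadis]\label{T:main}
For every C*-dynamical system $(A,\al,\bZ_+^n)$, the map
$e_s\otimes a\mapsto U_sa$ extends to a $*$-isomorphism of $\cenv(\scp)$ onto
a full corner of $D=\wt B\rtimes_{\wt\be}\bZ^n$.
\end{theorem}

Let $\fA$ be the C*-subalgebra of $D$ generated by the elements $U_sa$, for
$s\in P$ and $a\in A$. We prove the theorem after three lemmas.

\subsection*{The full corner}

For $s\in P$, let $\chi_s\colon B\to B$ keep the coordinates $x\le s$ and
delete the others. The condition $x\le s$ is equivalent to $x+\Bi\le s+\Bi$,
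and when $x_i=0$ it is also equivalent to $x\le s+\Bi$. So \eqref{eq:beta}
gives $\chi_{s+\Bi}\be_i=\be_i\chi_s$. It also gives
$\chi_0\be_i=\al_i\chi_0$. By iteration,
\begin{equation}\label{eq:chi}
 \chi_{s+t}\be_t=\be_t\chi_s\qquad\text{and}\qquad
 \chi_0\be_t=\al_t\chi_0\qquad(s,t\in P).
\end{equation}

\begin{lemma}\label{L:p}
There is a projection $p\in M(D)$ whose translates $p_s=U_s^*pU_s$ satisfy
\[
 p_sb=bp_s=\chi_s(b)\qquad\text{and}\qquad p_sp_t=p_{s\wedge t}
 \qquad(b\in B,\ s,t\in P).
\]
\end{lemma}

\begin{proof}
Define $\theta$ on $U_rBU_r^*$ by $\theta(U_rbU_r^*)=U_r\chi_r(b)U_r^*$. Since
$U_rbU_r^*=U_{r+t}\be_t(b)U_{r+t}^*$, these definitions are consistent by
\eqref{eq:chi}. Hence they extend to a $*$-endomorphism $\theta$ of $\wt B$.
Like each $\chi_r$, it is idempotent and satisfies
$\theta(cc')=\theta(c)c'=c\,\theta(c')$. So $\theta$ is multiplication by a
central projection $p\in M(\wt B)$. Multiplying $U_rbU_r^*$ on either side by
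$p_s$ gives
\[
 U_s^*\,\theta(U_{r+s}bU_{r+s}^*)\,U_s=U_r\chi_{r+s}(b)U_r^* .
\]
The first assertion is the case $r=0$. The second follows from
$\chi_{r+s}\chi_{r+t}=\chi_{r+(s\wedge t)}$.
\end{proof}

\begin{lemma}\label{L:corner}
We have $\fA=pDp$, and this corner is full.
\end{lemma}

\begin{proof}
For $a\in A$ we have $pU_sap=U_sp_sap=U_sa$, so $\fA\subseteq pDp$.

Reading \eqref{eq:beta} as a formula for $[a]_{x+\Bi}$, we see by induction
that
\begin{equation}\label{eq:gen}
 [a]_x\in\sum_{0\le r\le x}\be_r(A)=\sum_{0\le r\le x}U_r^*AU_r
 \qquad(a\in A,\ x\in P).
\end{equation}
Therefore, for $b\in B$ and $s,t\in P$,
\[
 pU_sbU_t^*p=U_sp_sbp_tU_t^*=U_s\chi_{s\wedge t}(b)U_t^*
 \in\sum_{0\le r\le s\wedge t}U_{s-r}AU_{t-r}^* .
\]
The last space lies in $\fA$, since it is spanned by the products
$(U_{s-r}a)(U_{t-r}a)^*$. Thus $pDp\subseteq\fA$ by \eqref{eq:span}. Finally,
an ideal of $D$ that contains $A$ contains $B$ by \eqref{eq:gen}, and so equals
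$D$ by \eqref{eq:span}.
\end{proof}

\subsection*{The C*-envelope}

It remains to see that $\fA$ is a C*-cover, and that it is the smallest one.

\begin{lemma}\label{L:cover}
The map $e_s\otimes a\mapsto U_sa$ extends to a completely isometric
homomorphism of $\scp$ into $\fA$.
\end{lemma}

\begin{proof}
Put $V_s=U_sp$. As $pV_s=U_sp_sp=V_s$, these elements form a semigroup of
isometries in the unital C*-algebra $pM(D)p$. By Lemma \ref{L:p} and
\eqref{eq:chi},
\begin{align*}
 aV_s&=U_s\be_s(a)p=U_s\al_s(a)=V_s\al_s(a)&&(a\in A),\\
 V_s^*V_t&=pU_tU_s^*p=U_tp_tp_sU_s^*=U_tpU_s^*=V_tV_s^*&&(s\wedge t=0).
\end{align*}
So in a faithful unital representation of $pM(D)p$ we obtain a Nica-covariant
pair. Since $V_sa=U_sa$, the map is a completely contractive homomorphism.

For the reverse inequality, let $(\pi,T)$ be a Nica-covariant pair on $H$.
Replacing each $T_i$ by $\lambda T_i$ and letting $\lambda\uparrow1$, we may
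assume that $\|T_i\|<1$. It suffices to find a $*$-representation $\Lambda$ of
$D$ and an isometry $W$ such that
\begin{equation}\label{eq:poisson}
 W^*\Lambda(U_sa)W=T_s\pi(a)\qquad(s\in P,\ a\in A).
\end{equation}

Use (F2) to extend the representation $\pi\chi_0$ of $B$ to a representation
$\sigma$ of $\wt B$ on $K\supseteq H$. Let $\Lambda$ be the regular
representation induced by $\sigma$. By \eqref{eq:chi},
\[
 \Lambda(U_sa)(\xi\otimes\delta_x)=\pi\al_x(a)\xi\otimes\delta_{s+x}
 \qquad(\xi\in H,\ x\in P).
\]
The C*-algebras generated by the different $T_i$ commute with one another. Put
$\Delta=\prod_i(1-T_iT_i^*)^{1/2}$, and define
$W\colon H\to K\otimes\ell^2(\bZ^n)$ by
\[
 W\xi=\sum_{x\in P}\Delta T_x^*\xi\otimes\delta_x .
\]
This is an isometry, because the following norm convergent sums telescope:
\[
 \sum_{x\in P}T_x\Delta^2T_x^*
 =\prod_{i=1}^n\sum_{k\ge0}T_i^k(1-T_iT_i^*)T_i^{*k}=1 .
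\]
The covariance relation and its adjoint give
$\pi(a)T_iT_i^*=T_i\pi\al_i(a)T_i^*=T_iT_i^*\pi(a)$, so $\Delta$ commutes with
$\pi(A)$. Consequently
\[
 W^*\Lambda(U_sa)W=\sum_{x\in P}T_{s+x}\Delta\,\pi\al_x(a)\,\Delta T_x^*
 =T_s\pi(a)\sum_{x\in P}T_x\Delta^2T_x^*=T_s\pi(a),
\]
which is \eqref{eq:poisson}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Lemmas \ref{L:corner} and \ref{L:cover}, the full corner $\fA=pDp$ is a
C*-cover of $\scp$. Let $\Phi\colon\fA\to\cenv(\scp)$ be the canonical
surjection, and suppose that $J=\ker\Phi$ is non-zero.

Each $\gamma_z$ restricts to a completely isometric automorphism of $\scp$. By
(F1) this restriction extends to an automorphism $\gamma_z'$ of the
C*-envelope, and $\Phi\gamma_z=\gamma'_z\Phi$ on $\fA$. Thus $J$ is
gauge-invariant, and averaging a non-zero positive element of $J$ shows that
$J\cap\wt B\ne0$.

Let $J'=\overline{\operatorname{span}}\,DJD$ be the ideal of $D$ generated by
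$J$. Since $J$ is an ideal of $pDp$, we have $pJ'p=J$. By (F3), $J'$ has
non-zero intersection with some $U_rBU_r^*$. As $J'$ is invariant under
conjugation by every $U_g$, it follows that $J'\cap B$ is a non-zero
$\be$-invariant ideal of $B$. Lemma \ref{L:key} provides $0\ne d\in A$ and
$x\in P$ with $U_x^*dU_x=\be_x(d)\in J'$. Then $d\in J'$, and so
$d=pdp\in J$. This is impossible, because $\Phi$ is isometric on $A$. Hence
$\Phi$ is an isomorphism.
\end{proof}

\section{The semicrossed product by $\bF_+^n$}\label{S:free}

Now let $A$ be a unital C*-algebra with automorphisms $\al_1,\dots,\al_n$,
which need not commute. The algebra $A\times_\al\bF_+^n$ is the closed span of
monomials $\mathbf t_wa$, for words $w\in\bF_+^n$ and $a\in A$. It is normed by
the maps $\mathbf t_wa\mapsto T_w\pi(a)$, where $\pi$ is a $*$-representation
and $T_1,\dots,T_n$ are any contractions with $\pi(a)T_i=T_i\pi\al_i(a)$. The
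full crossed product $A\rtimes_\al\bF^n$ by the free group is the universal
C*-algebra generated by a unital copy of $A$ and unitaries $u_i$ with
$au_i=u_i\al_i(a)$.

In \cite[Section 5.3]{DFK} the next theorem is proved by two successive
dilations along trees, and again by amalgamated free products. Instead we move
each $T_i$ into the commutant of $A$, where it can be dilated on its own. We
use Sch\"affer's matrix \cite{Sch}: for a contraction $X$ on $K$ there is a
lower triangular unitary $\widehat X$ on $K\otimes\ell^2(\bZ)$, with entries in
$\mathrm C^*(1,X)$, whose $(0,0)$ entry is $X$.

\begin{theorem}[Davidson, Fuller, Kakariadis]
The map $\mathbf t_wa\mapsto u_wa$ extends to a $*$-isomorphism of
$\cenv(A\times_\al\bF_+^n)$ onto $A\rtimes_\al\bF^n$.
\end{theorem}

\begin{proof}
The map is completely contractive by definition. Let $\pi$ and $T_i$ be as
above, acting on $H$. Since $\pi(1)$ commutes with the $T_i$, we may assume
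that $\pi$ is unital. By (F2), extend $\pi$ to a unital representation $\sigma$
of $A\rtimes_\al\bF^n$ on $K\supseteq H$. The contractions
$X_i=(T_i\oplus0)\sigma(u_i)^*$ commute with $\sigma(A)$, so the
$\widehat X_i$ commute with $\sigma(A)\otimes1$. Hence
\[
 a\mapsto\sigma(a)\otimes1,\qquad
 u_i\mapsto\widehat X_i\,(\sigma(u_i)\otimes1)
\]
defines a representation of $A\rtimes_\al\bF^n$. The image of $u_i$ is lower
triangular with $(0,0)$ entry $T_i\oplus0$. So the image of $u_wa$ compresses
to $T_w\pi(a)$ on $H\otimes\delta_0$. It follows that $A\rtimes_\al\bF^n$ is a
C*-cover.

The last step is standard. Represent this cover faithfully and unitally on a
Hilbert space, and let $\Phi$ map it onto the C*-envelope. Arveson's extension
theorem gives a unital completely positive map $\Psi$ on the C*-envelope such
that $\Psi\Phi$ fixes $A\times_\al\bF_+^n$ pointwise. The $u_i$ and the
unitaries of $A$ then lie in the multiplicative domain of $\Psi\Phi$ (see
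\cite[Chapters 3 and 7]{Pau}). They generate the cover, so $\Psi\Phi$ is the
identity and $\Phi$ is injective.
\end{proof}

\end{document}
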